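\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\End}{\operatorname{End}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\bbar}[1]{\overline{\pi(#1)}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{definition}{\textsc{Definition}}
\newtheorem*{remark}{\textsc{Remark}}
\numberwithin{equation}{section}

\begin{document}

\title[Integrating Representations by an Energy Inequality]
{Integrating Unitary Representations of Lie Groups by an Energy Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

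\begin{abstract}
We give a short proof of Toledano Laredo's theorem that commutator
estimates force a projective unitary representation of a Lie algebra,
of finite or infinite dimension, to exponentiate to the corresponding
simply connected Lie group. The analysis is reduced to one Gronwall
inequality, which both constructs the group action and computes its
derivative. We use no self--adjointness criterion, no product integrals
and no prior knowledge of smooth dependence on parameters. Smoothness of
the action follows as a corollary.
\end{abstract}
\maketitle

\section{Introduction}

A unitary representation of a finite--dimensional Lie algebra may be
integrated by means of analytic vectors, as shown by Nelson \cite{Ne},
or of commutator theorems, as shown by Fr\"ohlich \cite{Fr}. In infinite
dimensions, Goodman and Wallach integrated the positive energy
representations of loop algebras and of the Virasoro algebra
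\cite{GW1,GW2}. Toledano Laredo then found a single theorem which
contains both Nelson's criterion and these results
\cite[thm.~5.2.1 and \S6]{TL}.

The purpose of this paper is to give an elementary proof of that theorem.
Let $\G$ be a connected and simply connected Lie group with Lie algebra
$\L$. Let $A\geq1$ be a self--adjoint operator on a Hilbert space $\H$,
and put $V=\bigcap_n\D(A^n)$ and $\|\xi\|_n=\|A^n\xi\|$. Consider a linear
map $\pi$ from $\L$ to skew--symmetric operators $V\to V$ such that
\begin{equation}\label{eq:bracket}
[\pi(X),\pi(Y)]=\pi([X,Y])+iB(X,Y)
\end{equation}
with $B$ a real two--cocycle. The theorem asserts that $\pi$ exponentiates
to $\G$ provided that, for all $n\geq0$, $X\in\L$ and $\xi\in V$,
\begin{align}
\|\pi(X)\xi\|_n&\leq|X|_{n+1}\|\xi\|_{n+1}\label{eq:est1}\\
\|[A,\pi(X)]\xi\|_n&\leq|X|_{A,n+1}\|\xi\|_{n+1}\label{eq:est2}
\end{align}
where $|\cdot|_k$ and $|\cdot|_{A,k}$ are continuous semi--norms on $\L$.

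The operator representing the endpoint of a path $p$ in $\G$ must be
obtained by solving
\begin{equation}\label{eq:ode}
\dot u(t)=\pi(X(t))u(t)
\end{equation}
with $X=\dot pp^{-1}$. The difficulty is to control what happens when $p$
is deformed. In \cite{TL}, one--parameter groups are first produced by
Nelson's commutator theorem and shown to preserve each $\D(A^n)$. They
are then assembled into product integrals, the inhomogeneous equation is
solved, and solutions are proved to depend smoothly on $X$. Only then is
the flatness of the resulting connection exploited. Later treatments
known to us also go through a theory of dependence on parameters. Janssens
and Neeb \cite[\S3.2]{JN} make smooth dependence the hypothesis of their
integrability criterion, and refer to \cite{TL} for conditions ensuring it.
Henriques and Tener \cite[\S3]{HT}, working with the Virasoro algebra,
quote a generation theorem of Kato's type \cite{Ka} and differentiate
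the two--parameter propagator by Duhamel's formula.

Our observation is that no such theory is needed, because the derivative
of a solution can be written down in advance. If $p$ is deformed with
velocity $Y(t)p(t)$, where $Y(0)=0$, the derivative of $u$ ought to be
\[
v(t)=\Bigl(\pi(Y(t))+i\int_0^tB(X,Y)\,d\tau\Bigr)u(t)
\]
A one--line computation shows that $u+hv$ satisfies the deformed equation
up to an error $O(h^2)$. By the energy inequality, it is then within
$O(h^2)$ of the true solution. This proves at once that the derivative
exists and that it has the value which the group law requires. The same
inequality yields existence, uniqueness and continuity of solutions.
Besides calculus, we rely only on the spectral theorem, linear ODE's with
bounded coefficients, the Maurer--Cartan equation and the monodromy
principle.

The individual tools are not new. Energy inequalities go back at least to
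Friedrichs \cite{Fri}. The construction in \S\ref{ss:existence} is
Galerkin's method; for its use with spectral cut--offs and commutator
bounds, when $A$ has compact resolvent, see Magnot \cite[thm.~3.19]{Ma}.
Integrating a flat connection along the rays of a chart is the classical
proof of the Poincar\'e lemma and of its non--abelian version. The use of
\eqref{eq:ode}, the commutator expansion in lemma \ref{le:energy}, the
phase $\int B(X,Y)$ and the uniqueness argument of \S\ref{ss:uniqueness}
are found in \cite{TL}, but no result of that paper is assumed. What we
contribute is the direct verification of the derivative (proposition
\ref{pr:derivative}), and the resulting reduction of the whole proof to
one inequality.

In \S\ref{se:ode} we prove the energy inequality and solve \eqref{eq:ode}.
In \S\ref{se:integrating} we state and prove the exponentiation theorem
(theorem \ref{th:main}), and deduce that the action on $V$ is smooth.

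\section{Time--dependent ODE's on smooth vectors}\label{se:ode}

Lie groups are understood in Milnor's sense \cite{Mi}, and so are modelled
on complete locally convex spaces. We keep the notation above and assume
\eqref{eq:bracket}--\eqref{eq:est2}, with $\H\neq0$. Let $\H^n$ be
$\D(A^n)$ with the inner product $(\xi,\eta)_n=(A^n\xi,A^n\eta)$. The norms
$\|\cdot\|_n$ make $V$ a Fr\'echet space, which is dense in each $\H^n$.
By \eqref{eq:est1}, the bilinear map $\L\times V\to V$,
$(X,\xi)\mapsto\pi(X)\xi$ is continuous. It therefore obeys the Leibniz
rule and, by \eqref{eq:bracket}, $B$ is continuous.

Let $I=[0,1]$. A superscript $I$ on a semi--norm denotes its supremum along
a path defined on $I$, and $C(I,\L)$ carries the topology of uniform
convergence.

\subsection{The energy inequality}

Define continuous semi--norms on $\L$ by $c_0=0$ and
$c_n(X)=\sum_{k=1}^n|X|_{A,k}$.

\begin{lemma}\label{le:energy}
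Let $X\in C(I,\L)$, let $P$ be a spectral projection of $A$, and let
$w\in C^1(I,V)$ satisfy $Pw=w$. Then, for every $n\geq0$,
\begin{equation}\label{eq:energy}
\|w\|_n^I\leq e^{c_n^I(X)}
\Bigl(\|w(0)\|_n+\|\dot w-P\pi(X)w\|_n^I\Bigr)
\end{equation}
\end{lemma}

\begin{proof}
Let $Y\in\L$ and $\xi\in V$. Expanding
$[A^n,\pi(Y)]=\sum_{k=0}^{n-1}A^k[A,\pi(Y)]A^{n-1-k}$ and applying
\eqref{eq:est2} to each term gives
$\|[A^n,\pi(Y)]\xi\|\leq c_n(Y)\|\xi\|_n$. Since $\pi(Y)$ is
skew--symmetric,
\[
\Re(\pi(Y)\xi,\xi)_n=\Re([A^n,\pi(Y)]\xi,A^n\xi)\leq c_n(Y)\|\xi\|_n^2
\]
Put $c=c_n^I(X)$, $d=\|\dot w-P\pi(X)w\|_n^I$ and
$\phi=(\|w\|_n^2+\epsilon)^{1/2}$, where $\epsilon>0$. As $P$ is
self--adjoint for $(\cdot,\cdot)_n$ and fixes $w$,
\[
\phi\dot\phi=\Re(\pi(X)w,w)_n+\Re(\dot w-P\pi(X)w,w)_n\leq c\phi^2+d\phi
\]
Thus $e^{-ct}\phi$ has derivative at most $d$, whence
$\phi\leq e^c(\phi(0)+d)$ on $I$. Now let $\epsilon\to0$.
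\end{proof}

Unless another projection is named, \eqref{eq:energy} will be used with
$P=1$.

\subsection{Existence and continuity of solutions}\label{ss:existence}

\begin{proposition}\label{pr:solve}
For $X\in C(I,\L)$ and $\xi\in V$, there is exactly one $u\in C^1(I,V)$
with $\dot u=\pi(X)u$ and $u(0)=\xi$. The map $\xi\mapsto u(1)$ extends
to a linear isometry $S(X):\H\to\H$ which maps each $\H^n$ into itself.
Moreover, $(X,\xi)\mapsto S(X)\xi$ is continuous from
$C(I,\L)\times\H^n$ to $\H^n$.
\end{proposition}

\begin{proof}
Uniqueness is immediate from \eqref{eq:energy}. For $N\geq1$, let $P_N$ be
the spectral projection of $A$ for $[1,N]$. Then $P_N\H\subseteq V$, all the
norms $\|\cdot\|_n$ are equivalent on $P_N\H$, and
\[
\|(1-P_N)\eta\|_n\leq N^{-1}\|\eta\|_{n+1}\qquad(\eta\in V)
\]
By \eqref{eq:est1}, $t\mapsto P_N\pi(X(t))$ is a norm--continuous family of
bounded operators on the Hilbert space $P_N\H$. There is therefore a
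$u_N\in C^1(I,P_N\H)$ with
\[
\dot u_N=P_N\pi(X)u_N,\qquad u_N(0)=P_N\xi
\]
and \eqref{eq:energy} with $P=P_N$ gives
$\|u_N\|_n^I\leq e^{c_n^I(X)}\|\xi\|_n$ for all $n$. Hence the error
$r_N=\dot u_N-\pi(X)u_N=-(1-P_N)\pi(X)u_N$ satisfies
\[
\|r_N\|_n^I\leq N^{-1}|X|_{n+2}^I\,e^{c_{n+2}^I(X)}\|\xi\|_{n+2}
\]
Applying \eqref{eq:energy} to $u_N-u_M$, we find that, as $N,M\to\infty$,
\[
\|u_N-u_M\|_n^I\leq e^{c_n^I(X)}
\bigl(\|(P_N-P_M)\xi\|_n+\|r_N-r_M\|_n^I\bigr)\longrightarrow0
\]
So $u_N$ converges in $C(I,V)$ to some $u$, and $\dot u_N=\pi(X)u_N+r_N$
converges in $C(I,V)$ to $\pi(X)u$. This $u$ is the required solution.

By skew--symmetry $\|u\|$ is constant, and
$\|u(1)\|_n\leq e^{c_n^I(X)}\|\xi\|_n$. By density, $S(X)$ is an isometry
which acts on $\H^n$ with norm at most $e^{c_n^I(X)}$. This bound is locally
uniform in $X$, so it suffices to prove continuity in $X$ for a fixed
$\xi\in V$. Applying \eqref{eq:energy}, for the path $Y$, to the difference
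of the solutions for $Y$ and for $X$ gives
\[
\|S(Y)\xi-S(X)\xi\|_n\leq e^{c_n^I(Y)}\|\pi(Y-X)u\|_n^I
\]
By \eqref{eq:est1}, this tends to zero as $Y\to X$.
\end{proof}

\section{Integrating the representation}\label{se:integrating}

Fix a diffeomorphism $\chi:\Omega\to W$ from a convex open neighbourhood
of $0$ in $\L$ to an open neighbourhood of $1$ in $\G$, with $\chi(0)=1$.
To treat projective and ordinary representations together, let $Z$ be the
group $\T$ of unit scalars if $B\neq0$, and $Z=\{1\}$ if $B=0$. We give
the unitary group $U(\H)$ the strong topology and $U(\H)/Z$ the quotient
topology.

\subsection{Exponentiations and their uniqueness}\label{ss:uniqueness}

The following notion is that of \cite[\S5.1]{TL}.

\begin{definition}
A continuous homomorphism $\rho:\G\to U(\H)/Z$ is an \emph{exponentiation}
of $\pi$ if it has an invariant subspace $\D_\rho$, with
$V\subseteq\D_\rho\subseteq\bigcap_X\D(\bbar{X})$, such that the following
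holds. Whenever $p\in C^\infty(\IR,\G)$ and $p(0)=1$, there is, for $t$
near $0$, a continuous lift $R(t)\in U(\H)$ of $\rho(p(t))$ for which
$t\mapsto R(t)\xi\in\H$ is $C^1$ and
\begin{equation}\label{eq:lift}
\frac{d}{dt}R\xi=\bbar{\dot pp^{-1}}R\xi\qquad(\xi\in\D_\rho)
\end{equation}
\end{definition}

\begin{proposition}\label{pr:unique}
Any two exponentiations $\rho_1,\rho_2$ of $\pi$ coincide.
\end{proposition}

\begin{proof}
Given $p$ as above, multiply the two lifts by constants in $Z$ so that
$R_1(0)=R_2(0)=1$. For $\xi\in V$, the function $F=(R_1-R_2)\xi$ satisfies
$\dot F=\bbar{\dot pp^{-1}}F$ and $F(0)=0$. It has constant norm by
skew--symmetry, so $\rho_1(p(t))=\rho_2(p(t))$ for small $t$.

If $q\in C^\infty(\IR,\G)$, we apply this to $p(t)=q(t_0+t)q(t_0)^{-1}$ and
see that $\rho_1(q)^{-1}\rho_2(q)$ is locally constant, hence constant.
Taking $q(t)=\chi((\sin^2t)x)$ with $x\in\Omega$ shows that $\rho_1=\rho_2$
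on $W$, which generates $\G$.
\end{proof}

\subsection{The integration theorem}

\begin{theorem}[Toledano Laredo]\label{th:main}
Let $\G$ be a connected and simply connected Lie group with Lie algebra
$\L$, let $A\geq1$ be self--adjoint on $\H$, and let $V=\bigcap_n\D(A^n)$.
Let $\pi:\L\to\End(V)$ be a projective representation by skew--symmetric
operators which satisfies \eqref{eq:est1}--\eqref{eq:est2}. Then $\pi$ has
a unique exponentiation $\rho$, and one may take $\D_\rho=\D(A)$.

Each $\H^n=\D(A^n)$ is invariant under $\G$, and the action on it is
continuous. That is, near any point of $\G$, $\rho$ has a unitary lift
$\wt\rho$ such that $(g,\xi)\mapsto\wt\rho(g)\xi$ is jointly continuous for
the topology of $\H^n$, for every $n\geq0$.
\end{theorem}

We shall use two standard facts about groups. The first is the
Maurer--Cartan equation (see \cite{Mi} or \cite[\S1.2]{JN}). If
$\gamma(s,t)$ is a smooth $\G$--valued map, then
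$X=\partial_t\gamma\cdot\gamma^{-1}$ and
$Y=\partial_s\gamma\cdot\gamma^{-1}$ satisfy
\begin{equation}\label{eq:mc}
\partial_tY-[X,Y]=\partial_sX
\end{equation}
The second is the monodromy principle \cite[ch.~II, \S VII]{Ch},
\cite[cor.~A2.26]{HM}. Let $W_0$ be a connected, symmetric, open
neighbourhood of $1$ in a connected, locally path--connected and simply
connected topological group. If $f$ maps $W_0$ to an abstract group, and
$f(gh)=f(g)f(h)$ whenever $g,h,gh\in W_0$, then $f$ extends to a
homomorphism on the whole group.

\begin{definition}
For $g\in W$ and $t\in I$, let $p_g(t)=\chi(t\chi^{-1}(g))$, and set
\[
\wt\rho(g)=S(\dot p_gp_g^{-1})
\]
\end{definition}

Each $\wt\rho(g)$ is an isometry preserving $V$, and $\wt\rho(1)=1$. Since
$\dot p_gp_g^{-1}(t)$ is smooth in $(g,t)$ and $I$ is compact, the map
$g\mapsto\dot p_gp_g^{-1}\in C(I,\L)$ is continuous. By proposition
\ref{pr:solve},
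\begin{equation}\label{eq:cont}
W\times\H^n\longrightarrow\H^n,\quad(g,\xi)\longmapsto\wt\rho(g)\xi
\qquad\text{is continuous for all }n\geq0
\end{equation}
The main step is to differentiate $\wt\rho$ along an arbitrary path.

\begin{proposition}\label{pr:derivative}
Let $J\ni0$ be a compact interval and $q:J\to W$ a smooth path. There is a
continuous function $b:J\to\IR$, which vanishes if $B=0$, such that for
every $\xi\in V$ the map $s\mapsto\wt\rho(q(s))\xi$ lies in $C^1(J,V)$ and
\begin{equation}\label{eq:derivative}
\frac{d}{ds}\wt\rho(q)\xi=\bigl(\pi(q'q^{-1})+ib\bigr)\wt\rho(q)\xi
\end{equation}
Consequently, $R_q(s)=e^{-i\int_0^sb}\,\wt\rho(q(s))$ lies in
$Z\wt\rho(q(s))$ and satisfies $(R_q\xi)'=\pi(q'q^{-1})R_q\xi$.
\end{proposition}

\begin{proof}
Primes denote derivatives in $s$, and dots derivatives in $t$. Put
$\gamma(s,t)=p_{q(s)}(t)$, and let $X_s(t)$ and $Y_s(t)$ be its logarithmic
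derivatives, as in \eqref{eq:mc}. Since $\gamma(s,0)=1$ and
$\gamma(s,1)=q(s)$, we have $Y_s(0)=0$ and $Y_s(1)=q'(s)q(s)^{-1}$. Let
$u_s$ solve $\dot u_s=\pi(X_s)u_s$ with $u_s(0)=\xi$, so that
$u_s(1)=\wt\rho(q(s))\xi$. Set
\[
\beta_s(t)=\int_0^tB(X_s,Y_s)\,d\tau,\qquad
v_s=\bigl(\pi(Y_s)+i\beta_s\bigr)u_s\in C^1(I,V)
\]
Then $v_s(0)=0$ and, by \eqref{eq:bracket} and \eqref{eq:mc},
\[
\dot v_s-\pi(X_s)v_s
=\bigl(\pi(\dot Y_s)+iB(X_s,Y_s)-[\pi(X_s),\pi(Y_s)]\bigr)u_s
=\pi(X_s')u_s
\]
Fix $s$ and, for $s+h\in J$, let $w=u_{s+h}-u_s-hv_s$. Then $w(0)=0$ and
\[
\dot w-\pi(X_{s+h})w
=\pi(X_{s+h}-X_s-hX_s')u_s+h\,\pi(X_{s+h}-X_s)v_s
\]
The functions $u_s$ and $v_s$ do not depend on $h$, and $X$ is smooth on the
compact set $J\times I$. By Taylor's formula and \eqref{eq:est1}, the
right--hand side is therefore $O(h^2)$ in every norm $\|\cdot\|_n^I$. As
$c_n^I(X_{s+h})$ is bounded, \eqref{eq:energy} gives
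\[
\|u_{s+h}(1)-u_s(1)-hv_s(1)\|_n=O(h^2)
\]
Thus $s\mapsto u_s(1)$ is differentiable in $V$, with derivative $v_s(1)$.
This is \eqref{eq:derivative} with $b(s)=\beta_s(1)$, and the right--hand
side of \eqref{eq:derivative} is continuous in $s$.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:main}]
Choose a convex open neighbourhood $\Omega_1\subseteq\Omega$ of $0$ such that
$W_1=\chi(\Omega_1)$ satisfies $W_1W_1\subseteq W$. Let $W_0$ be the connected
component of $1$ in $W_1\cap W_1^{-1}$, which is open and symmetric.

\emph{The group law.} Let $g,h\in W_0$. The path $q(s)=p_g(s)h$ runs in $W$
from $h$ to $gh$, and has the same logarithmic derivative as $p_g$. By
proposition \ref{pr:derivative}, for $\xi\in V$, the function $R_q\xi$ solves
the equation which defines $\wt\rho(g)$, with initial value
$\wt\rho(h)\xi$. Evaluating at $s=1$ gives
\begin{equation}\label{eq:law}
\wt\rho(g)\wt\rho(h)=R_q(1)\in Z\,\wt\rho(gh)
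\end{equation}
Taking $h=g^{-1}$ shows that the isometry $\wt\rho(g)$ is onto, hence unitary.
By the monodromy principle, the map $W_0\to U(\H)/Z$, $g\mapsto Z\wt\rho(g)$
extends to a homomorphism $\rho$ on $\G$.

\emph{Invariance and continuity.} Let $g_0\in\G$ and let $U_0$ be a lift of
$\rho(g_0)$. Since $W_0$ generates $\G$, $U_0$ is a scalar multiple of a product
of operators $\wt\rho(g)$, and so acts boundedly on every $\H^n$. The map
$g\mapsto\wt\rho(gg_0^{-1})U_0$ lifts $\rho$ over $W_0g_0$, and has the required
continuity by \eqref{eq:cont}. The case $n=0$ shows that $\rho$ is continuous.

\emph{The differential.} Let $p\in C^\infty(\IR,\G)$ with $p(0)=1$, and choose
$J=[-\epsilon,\epsilon]$ with $p(J)\subseteq W_0$. Then $R=R_p$ is a continuous
lift of $\rho(p)$ over $J$ and, by proposition \ref{pr:derivative},
\[
R(t)\xi=\xi+\int_0^t\bbar{\dot pp^{-1}(\tau)}R(\tau)\xi\,d\tau
\]
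for $\xi\in V$. By \eqref{eq:est1}, $\H^1\subseteq\D(\bbar{X})$ and
$(X,\eta)\mapsto\bbar{X}\eta$ is continuous from $\L\times\H^1$ to $\H$.
Together with \eqref{eq:cont}, this shows that the integrand is jointly
continuous in $(\tau,\xi)\in J\times\H^1$. The identity therefore extends to
$\xi\in\H^1$, and gives \eqref{eq:lift} with $\D_\rho=\H^1$.

Uniqueness is proposition \ref{pr:unique}.
\end{proof}

\subsection{Smoothness of the action}

Smooth dependence, which precedes the exponentiation theorem in \cite{TL},
played no part above. For the group action it can now be read off from
\eqref{eq:derivative}.

\begin{corollary}
The map $W\times V\to V$, $(g,\xi)\mapsto\wt\rho(g)\xi$ is smooth.
\end{corollary}

\begin{proof}
Let $F(x,\xi)=\wt\rho(\chi(x))\xi$, which is continuous on $\Omega\times V$
by \eqref{eq:cont}. The maps
\[
\kappa(x,y)=D_x\chi(y)\cdot\chi(x)^{-1},\qquad
b(x,y)=\int_0^1B\bigl(\kappa(tx,x),\kappa(tx,ty)\bigr)dt
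\]
are smooth on $\Omega\times\L$. Apply proposition \ref{pr:derivative} to
$q(s)=\chi(x+sy)$, for which $b(0)=b(x,y)$. Since $F$ is linear in $\xi$, its
derivative at $(x,\xi)$ in the direction $(y,\eta)$ exists and equals
\[
\bigl(\pi(\kappa(x,y))+ib(x,y)\bigr)F(x,\xi)+F(x,\eta)
\]
This is of class $C^k$ in $(x,\xi,y,\eta)$ whenever $F$ is of class $C^k$.
By induction, $F$ is smooth.
\end{proof}

\begin{remark}
The scalar in \eqref{eq:law} equals
$(\wt\rho(g)\wt\rho(h)\xi,\wt\rho(gh)\xi)$ for any unit vector $\xi\in V$,
and is therefore smooth on $W_0\times W_0$. This is the analytic fact behind
the smoothness of the central extension of $\G$ defined by $\rho$
\cite[prop.~5.3.1]{TL}.
\end{remark}

\end{document}
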